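\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Yang-Mills-Dirac system]{Large data global regularity of the Yang-Mills-Dirac system in $1+2$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35Q41, 35L70, 70S15.}
\thanks{{\it Key words and phrases.} Yang-Mills-Dirac system, non-abelian gauge theory, global regularity, Lorenz gauge, null structure, bilinear estimates, modified energy}

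\begin{abstract}
We study the Cauchy problem for the Yang-Mills-Dirac system on $\R^{1+2}$ with an arbitrary compact gauge group, representation, and mass. We prove that every smooth initial data set satisfying the Gauss law has a unique global smooth solution. No smallness, symmetry, or decay is assumed. The conserved energy of the system has no sign. Using the null structure of the Lorenz gauge and frequency localized bilinear estimates, we construct a cubic correction to a positive, gauge invariant energy and show that this energy grows at most double exponentially.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Mills-Dirac system (YMD) describes fermions interacting through a gauge field. For the group $SU(3)$ it is the classical field equation of quantum chromodynamics, and for $U(1)$ it is the Maxwell-Dirac system (MD). A basic question is whether smooth data of arbitrary size remain smooth for all time.

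For Yang-Mills fields coupled to scalar matter the answer is affirmative, by Ginibre and Velo \cite{gv} in $1+2$ dimensions and by Eardley and Moncrief \cite{em} in $1+3$ dimensions. Both proofs use a positive conserved energy. In the presence of a Dirac field the energy is indefinite, and one is left with the charge $\|\psi\|_{L^2}^2$. Chadam \cite{chadam} proved global regularity for (MD) in one space dimension. In two space dimensions, Gr\"unrock and Pecher \cite{gp} treated the Dirac-Klein-Gordon system, and D'Ancona and Selberg \cite{ds} then treated (MD), even for data in the charge class. These two works follow a scheme of Colliander, Holmer, and Tzirakis \cite{cht}. They rely on the fact that the bosonic equation is linear when $\psi=0$, so that it preserves a norm of low regularity.

The Yang-Mills equation has no such conserved norm. For (YMD) in $1+3$ dimensions, small data global solutions go back to Choquet-Bruhat and Christodoulou \cite{cbc}, and rough local solutions were constructed by Pecher \cite{pe1,pe2}. To the best of our knowledge, the large data problem in $1+2$ dimensions has remained open in the non-abelian case. We solve it here. Our starting point is the method by which Cho and Hong \cite{ch} obtained local well-posedness for the non-abelian Chern-Simons-Higgs system: the interaction $[A^\mu,\partial_\mu\,\cdot\,]$ is a null form in the Lorenz gauge, and it is estimated on each dyadic block by bilinear $L^2$ estimates. We use this method to prove an almost conservation law.

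We now fix the setting. Let $G$ be a closed subgroup of $SU(n)$, $n\ge2$, and let $(\cdot,\cdot)$ be a $G$-invariant inner product on its Lie algebra $\mathfrak g$. The unknowns are $A_\mu:\R^{1+2}\to\mathfrak g$ and $\psi:\R^{1+2}\to\mathbb C^2\otimes\mathbb C^n$. This covers every finite dimensional unitary representation of every compact Lie group. Indeed, one can add a faithful representation and then the inverse of the determinant, and take the extra components of $\psi$ to be zero. We put
$$
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu],\qquad E_j=F_{0j},\qquad B=F_{12}.
$$
The covariant derivative $\cD_\mu$ is $\partial_\mu+A_\mu$ on spinors and $\partial_\mu+[A_\mu,\cdot\,]$ on matrices. The metric has signature $(+,-,-)$, and repeated space-time indices are summed. The matrices $\alpha^0=I$, $\alpha^1=\sigma^1$, $\alpha^2=\sigma^2$, $\beta=\sigma^3$ act on $\mathbb C^2$, where $\sigma^k$ are the Pauli matrices. For $m\in\R$ the Lagrangian density is
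$$
\mathcal L=-\frac14(F_{\mu\nu},F^{\mu\nu})+{\rm Re}\,\langle i\alpha^\mu\cD_\mu\psi-m\beta\psi,\psi\rangle .
$$
Its critical points solve
\begin{equation}\label{ymd}
\cD^\mu F_{\mu\nu}=J_\nu,\qquad i\alpha^\mu\cD_\mu\psi=m\beta\psi,
\end{equation}
where $J^\nu\in\mathfrak g$ is defined by $(J^\nu,X)=\langle-i\alpha^\nu X\psi,\psi\rangle$ for all $X\in\mathfrak g$. The data $(A_j,E_j,\psi)(0)=(a_j,\dot a_j,\psi_0)$ are subject to the Gauss law
\begin{equation}\label{gauss}
\partial_j\dot a_j+[a_j,\dot a_j]=J_0(\psi_0).
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $(a_j,\dot a_j,\psi_0)\in C^\infty(\R^2)$ satisfy \eqref{gauss}. Then \eqref{ymd} has a unique solution $(A,\psi)\in C^\infty(\R^{1+2})$ with these data and with $A_0=0$.
\end{thm}

The proof also gives a growth bound.

\begin{thm}\label{growth}
If in addition the data belong to $H^k(\R^2)$ for all $k$, then
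$$
\|F(t)\|_{L^2}+\|\psi(t)\|_{L^4}\le\exp\big(Ce^{C|t|}\big)\qquad(t\in\R),
$$
where $C$ depends on $G$, the inner product, $m$, and the data.
\end{thm}

Let us outline the argument. With the Dirac Hamiltonian $H=-i\alpha^j\cD_j+m\beta$ we form the gauge invariant quantities
\begin{equation}\label{energies}
\cE=\frac12\int(E_j,E_j)+(B,B)\,dx+\langle|H|\psi,\psi\rangle_{L^2},\qquad
\cN=\langle(1+H^2)^{\frac12}\psi,\psi\rangle_{L^2}.
\end{equation}
If $\cE\sim\lambda^2$ is large, we rescale so that $\cE$ is small and the charge is $q\sim\lambda^{-1}$. As in \cite{ds}, it suffices to show that the increment per unit time is $O(q\log\frac1q)$. The derivative of $\cN$ is essentially a cubic null form in $(E,\psi,\overline\psi)$. If $N$ is its lowest frequency, the interactions at angles $\theta\le N^{-2/3}$ obey the required bound. We remove the others by a cubic correction, in the spirit of \cite{sh,ckstt}. The resulting quartic terms are the main difficulty. Those in which $A$ has high frequency are controlled by the Lorenz null structure. For the remaining ones we use gauge invariance, together with a property of $1+2$ dimensions: the transverse force along a light ray is a derivative along that ray, up to a bounded error. The integration by parts based on this property is related to the direction dependent phases of \cite{rt}.

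\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, and $L^pL^r=L^p_tL^r_x$. Matrices are measured in the Hilbert-Schmidt norm. Implicit constants depend only on $G$ and $(\cdot,\cdot)$ unless stated otherwise. We put $D=|\nabla|$, $\partial=(\partial_t,\nabla)$, $\square=\partial_t^2-\Delta$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $(x_1,x_2)^\perp=(-x_2,x_1)$, and $\curl E=\nabla^\perp\cdot E$. The multiplier $R_j$ has symbol $\xi_j/|\xi|$. The letter $s$ denotes a sign $\pm1$.

Fix a smooth even $p$ with $p=1$ on $[-1,1]$ and support in $[-2,2]$. For dyadic $N\ge1$, $P_{\le N}$ has symbol $p(|\xi|/N)$ and $P_{>N}=1-P_{\le N}$. We set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The argument is the same in both time directions, so we discuss $t\ge0$.

\medskip
\noindent\textbf{Organization.} Section 2 contains preliminaries, and Section 3 the bilinear estimate and the null structure. In Section 4 we reduce both theorems to an almost conservation law. Sections 5 and 6 provide the bilinear and trilinear estimates for this law, which is proved in Section 7. The Appendix contains a continuation criterion and the construction of a global gauge.

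\section{Preliminaries}

\subsection{The evolution system}
In order to cut off the data freely, we do not impose \eqref{gauss} until the end of the proof. For $A_0=0$ the other equations become
\begin{equation}\label{temp}
\begin{gathered}
\partial_tA_j=E_j,\qquad\partial_tE_1=-\cD_2B+J_1,\qquad\partial_tE_2=\cD_1B+J_2,\\
\partial_tB=\cD_1E_2-\cD_2E_1,\qquad i\partial_t\psi=H\psi .
\end{gathered}
\end{equation}
This is a semilinear symmetric hyperbolic system with propagation speed one, and it preserves the relation $B=\curl A+[A_1,A_2]$. Data in $C_c^\infty$ therefore have a unique maximal smooth solution on some $[0,T^*)$, compactly supported in $x$, whose $L^\infty$ norm is unbounded if $T^*<\infty$. Unless stated otherwise, a \emph{solution} is one of this kind.

The Dirac equation gives $\cD^\nu J_\nu=0$. Hence $\Gamma=\cD_jE_j-J_0$ satisfies $\cD_0\Gamma=0$, and
\begin{equation}\label{ymdg}
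\cD^\mu F_{\mu\nu}=J_\nu+\delta_{\nu0}\Gamma .
\end{equation}
In particular the quantity
$$
\cQ=\|\psi\|^2+|m|+\|\Gamma\|+\|\Gamma\|_\infty
$$
is independent of time. Since $\partial_tH=-i\alpha^jE_j$, the energy obtained from $\cE$ by replacing $|H|$ with $H$ is conserved. Consequently
\begin{equation}\label{EN}
\cE(t)\le\cE(0)+2\cN(t),\qquad\cN(t)\le\cE(t)+\cQ .
\end{equation}
The following criterion is proved in the Appendix.

\begin{lem}\label{cont}
If $T^*<\infty$, then $\|F(t)\|+\|\psi(t)\|_4$ is unbounded on $[0,T^*)$.
\end{lem}

We use gauge transformations $g$ with values in the whole group $SU(n)$:
$$
A^g_\mu=gA_\mu g^{-1}-\partial_\mu g\,g^{-1},\qquad\psi^g=g\psi .
$$
They conjugate $F$, $J$, $\Gamma$, and $H$. The field energy in $\cE$ is always computed in the original gauge, and is comparable to $\|F\|^2$ in any gauge.

Let $\rho^\nu$ be the $n\times n$ matrix with entries $\langle\alpha^\nu\psi_a,\psi_b\rangle_{\mathbb C^2}$. In the original gauge $J^\nu=\pi\rho^\nu$ for a constant $G$-equivariant linear map $\pi$. In the new gauge $\pi$ is replaced by $\pi_g={\rm Ad}_g\,\pi\,{\rm Ad}_g^{-1}$, and equivariance gives $\partial_\mu\pi_g=-[{\rm ad}\,A^g_\mu,\pi_g]$. Dropping the superscript $g$, we have in every gauge
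\begin{equation}\label{current}
J^\nu=\pi_g\rho^\nu,\qquad|\pi_g|\lesssim1,\qquad|\nabla\pi_g|\lesssim|A| .
\end{equation}

Suppose that $\|A\|_4+|m|\lesssim1$. The inequality $\|u\|_4^2\lesssim\|u\|\|\nabla u\|$ gives $\|Hu\|+\|u\|\sim\|u\|_{H^1}$. As the square root is operator monotone, it follows that
\begin{equation}\label{half}
\cN\sim\|\psi\|_{H^{1/2}}^2 .
\end{equation}

\subsection{Decomposition of the d'Alembertian and the Dirac operator}
Let $\fD=\alpha^\mu\partial_\mu$. In the Lorenz gauge $\partial^\mu A_\mu=0$ the equations read
\begin{equation}\label{lor}
\begin{aligned}
\square A_\nu&=-2[A^\mu,\partial_\mu A_\nu]+[A^\mu,\partial_\nu A_\mu]-[A^\mu,[A_\mu,A_\nu]]+J_\nu+\delta_{\nu0}\Gamma,\\
\fD\psi&=-\alpha^\mu A_\mu\psi-im\beta\psi .
\end{aligned}
\end{equation}
Put $\mathsf A^s=\frac12(DA+is\partial_tA)$. Then
\begin{equation}\label{Asplit}
\partial_tA=-i\sum_ss\mathsf A^s,\qquad\partial_jA=i\sum_sR_j\mathsf A^s,\qquad(\partial_t+isD)\mathsf A^s=\frac{is}2\square A .
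\end{equation}
For a unit vector $\omega$ let $\Pi(\omega)=\frac12(I+\alpha\cdot\omega)$, and put $\psi^s=\Pi(sR)\psi$. Then $\psi=\sum_s\psi^s$ and $(\partial_t+isD)\psi^s=\Pi(sR)\fD\psi$. We shall use the identities
\begin{equation}\label{proj}
\Pi(-\omega)\Pi(\omega)=0,\qquad\Pi(\omega)(\alpha\cdot v)\Pi(\omega)=(\omega\cdot v)\Pi(\omega)\quad(v\in\R^2).
\end{equation}

\subsection{Function spaces}
Space-time norms are taken over $I\times\R^2$, where $I$ is an interval with $|I|\le2$. Define
$$
\|u\|_{X_s}=\|u\|_{L^\infty L^2}+\|(\partial_t+isD)u\|_{L^2L^2}.
$$
By Duhamel's formula, $u$ is a superposition of free waves $e^{-istD}f$ cut off in time. Thus $\sum_N\|P_Nu\|_{X_s}^2\lesssim\|u\|_{X_s}^2$, and linear or bilinear $L^pL^r$ estimates for free waves extend to $X_s$. In particular, the $L^4L^\infty$ Strichartz estimate \cite{kt} and interpolation give
\begin{equation}\label{str}
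\|P_Nu\|_{L^4L^r}\lesssim N^{\frac34(1-\frac2r)}\|u\|_{X_s},\qquad2\le r\le\infty .
\end{equation}
Finally, if $T$ is convolution with $k$, then
\begin{equation}\label{comm}
\|[T,h]u\|\le\|u\|\int|k(y)|\,\|h(\cdot-y)-h\|_\infty\,dy .
\end{equation}
If the symbol of $T$ is a bump function at scale $N$, this is $O(N^{-1}\|\nabla h\|_\infty\|u\|)$.

\section{Bilinear estimates and Null structure}

\subsection{Bilinear estimates}
Given signs $s_1,s_2$, put $\theta_{12}=\big|s_1\frac\zeta{|\zeta|}-s_2\frac\eta{|\eta|}\big|$. The next lemma is a form of the estimates of Klainerman-Machedon \cite{km} and Selberg \cite{se}. We include the proof.

\begin{lem}\label{bil}
Let $\widehat{\mathcal B(u,v)}(\xi)=\int\sigma(\zeta,\xi-\zeta)\widehat u(\zeta)\widehat v(\xi-\zeta)\,d\zeta$. Suppose that $|\sigma(\zeta,\eta)|\lesssim\theta_{12}^{1/2}$ and that $\min(|\zeta|,|\eta|,|\zeta+\eta|)\lesssim N$ on the support of $\sigma$. Then
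$$
\|\mathcal B(u,v)\|_{L^2L^2}\lesssim N^{\frac12}\|u\|_{X_{s_1}}\|v\|_{X_{s_2}} .
$$
\end{lem}

\begin{proof}
We may take $u,v$ to be free waves. By symmetry, and by almost orthogonality in the case $|\zeta+\eta|\lesssim N$, we may assume that $\zeta$ lies in a square $Q$ of side $O(N)$. By Plancherel and Cauchy-Schwarz it suffices to show that for almost all $(\tau,\xi)$
$$
\int_Q\theta_{12}\,\delta(\tau+s_1|\zeta|+s_2|\xi-\zeta|)\,d\zeta\lesssim N .
$$
The gradient of the argument of $\delta$ has length $\theta_{12}$. So the integral is the length of the part in $Q$ of an ellipse or of a branch of a hyperbola. By convexity this is $O(N)$.
\end{proof}

\subsection{Null structure}
A matrix $h$ acts on spinors by multiplication and on matrices by the commutator. We write $hv$ for both actions, and set
$$
A_{[s]}v=A_0v+sA_jR_jv .
$$
The following is the Lorenz gauge null structure used in \cite{st,ch}.

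\begin{lem}\label{null}
Let $\partial^\mu A_\mu=0$ and $A^>=P_{>K}A$. Then
$$
A^>_{[s]}v=\sum_{s'}\Big\{(D^{-1}P_{>K}\mathsf A_j^{s'})\,sR_jv-(s'R_jD^{-1}P_{>K}\mathsf A^{s'}_j)\,v\Big\}+(D^{-2}P_{>K}\square A_0)v .
$$
\end{lem}

\begin{proof}
From $\partial_tA_0=iDR_jA_j$ we get $\mathsf A_0^{s'}+s'R_j\mathsf A_j^{s'}=\frac12D^{-1}\square A_0$. Insert this in $A=D^{-1}\sum_{s'}\mathsf A^{s'}$.
\end{proof}

Let $Q_{12}(u,v)=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$. We write $Q_{12}(A,A)$ for any linear combination of such forms in the entries of $A$. The spinorial cancellations below are of the kind used in \cite{dfs,ds}.

\begin{cor}\label{nullest}
Suppose that $\partial^\mu A_\mu=0$ and $\|\partial A\|_{L^\infty L^2}+\|\square A\|_{L^2L^2}\lesssim1$. For $N\ge2$ and $1\le K\le N$,
\begin{align}
&\|A^>_{[s]}v\|_{L^2L^2}+\|D^{-1}P_N(A^>_{[s]}Dv)\|_{L^2L^2}\lesssim K^{-\frac12}\|v\|_{X_s},\label{n1}\\
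&\|P_NQ_{12}(A,A)\|_{L^2L^2}\lesssim N^{\frac12},\label{n2}\\
&\|P_N((\fD A_\nu)\psi)\|_{L^2L^2}\lesssim N^{\frac12}\sum_s\|\psi^s\|_{X_s},\label{n3}\\
&\|D^{-1}P_N\curl(\rho^1,\rho^2)\|_{L^2L^2}\lesssim\Big(\sum_{M,s}M^{\frac14}\|P_M\psi^s\|_{X_s}\Big)^2 .\label{n4}
\end{align}
\end{cor}

\begin{proof}
The braces in Lemma \ref{null} have symbol $O(|\zeta|^{-1}\theta_{12})$, with $|\zeta|\ge K$. By Lemma \ref{bil} the part $|\zeta|\sim M$ contributes $M^{-1/2}\|v\|_{X_s}$. The last term in Lemma \ref{null} is $O(K^{-1}\|\square A_0\|\|v\|)$ in $L^2_x$, by Young's inequality on the Fourier side. This bounds the first term of \eqref{n1}.

In the second term the symbols acquire the factor $|\eta|/|\zeta+\eta|\lesssim1+|\zeta|/N$. The additional symbols are $O(N^{-1}\theta_{12})$ and $O(N^{-1}K^{-1})$, and are supported in $|\zeta+\eta|\le2N$. They contribute $N^{-1/2}$ by Lemma \ref{bil} and $K^{-1}$ by Cauchy-Schwarz, respectively.

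By \eqref{Asplit} and the first identity in \eqref{proj}, the forms in \eqref{n2} and \eqref{n3} have symbols $O(\theta_{12})$ in terms of $\mathsf A^s$ and $\psi^s$. So Lemma \ref{bil} applies.

In \eqref{n4} the symbol is a bounded multiple of $\Pi(\omega')(\alpha\cdot\xi^\perp/|\xi|)\Pi(\omega)$, where $\omega=s\eta/|\eta|$, $\omega'=s'\eta'/|\eta'|$, and $\xi=\eta-\eta'$. Let $\eta,\eta'$ lie in the blocks $M,M'$, say with $M'\le M$. We have $|\xi^\perp\cdot\omega|\le|\eta'||\omega-\omega'|$. By \eqref{proj} the symbol is therefore bounded by a constant times
$$
\min\big(1,(1+M'/N)|\omega-\omega'|\big)\le(1+M'/N)^{\frac12}|\omega-\omega'|^{\frac12}.
$$
Conjugation maps $X_{s'}$ to $X_{-s'}$ and reverses the frequency, so $|\omega-\omega'|$ is the angle $\theta_{12}$. Lemma \ref{bil} gives the constant $(1+M'/N)^{1/2}\min(M',N)^{1/2}\lesssim(MM')^{1/4}$.
\end{proof}

\section{Proof of Global Regularity}

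\subsection{Local estimates in the Lorenz gauge}
At each time step we choose a new gauge by the following lemma, which is proved in the Appendix.

\begin{lem}\label{gauge}
Let $a_j\in C_c^\infty(\R^2;\mathfrak{su}(n))$ have curvature $B$. There is a smooth $g:\R^2\to SU(n)$, equal to the identity outside a compact set, such that
$$
\|\nabla a^g\|+\|a^g\|_4^2\lesssim\|B\| .
$$
\end{lem}

Set
$$
\mathfrak S=\|A\|_{L^\infty L^4}+\|\partial A\|_{L^\infty L^2}+\|\square A\|_{L^2L^2}+\|\psi\|_{L^\infty H^{1/2}}+\|\fD\psi\|_{L^2H^{1/2}} .
$$
A \emph{good gauge} on $I$ is a smooth gauge transform of a solution which is compactly supported in $x$ and satisfies $\partial^\mu A_\mu=0$ and $\mathfrak S\le1$.

\begin{prop}\label{local}
There is $\epsilon_0>0$ with the following property. If $\cE(t_0)+\cQ\le\delta\le\epsilon_0$, then $T^*>t_0+2$, there is a good gauge on $[t_0,t_0+2]$, and on this interval
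$$
\cE+\cN+\|\psi\|_4^2\lesssim\delta^{\frac12}.
$$
\end{prop}

\begin{proof}
Let $t_0<t_1\le t_0+2$ and $t_1<T^*$. Apply Lemma \ref{gauge} at time $t_0$ to obtain $g_0$. With $E$ taken in the temporal gauge, solve the symmetric hyperbolic system
$$
\partial_tg=-A_0'g,\qquad\partial_tA_0'=\partial_jA_j',\qquad\partial_tA_j'=\partial_jA_0'-[A_0',A_j']+gE_jg^\dagger
$$
with $g=g_0$, $A_0'=0$, $A'_j=A_j^{g_0}$ at $t_0$. The matrices $A'_\mu$ remain skew-Hermitian, so $g$ remains unitary. The traces of $A'_\mu$ then solve a homogeneous linear system and vanish, so $\det g=1$. We have $A_0^g=A_0'$, and $A_j^g$ solves the same ordinary differential equation as $A_j'$. Hence $A'=A^g$ is a Lorenz gauge. It is compactly supported. By the usual tame energy estimate it exists as long as $\|A'\|_{L^1L^\infty}$ is finite.

We drop the prime and work on a subinterval $[t_0,t]$ of the interval of existence. By Lemma \ref{gauge}, \eqref{EN}, and \eqref{half},
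$$
\|A(t_0)\|_4+\|\partial A(t_0)\|+\|\psi(t_0)\|_{H^{1/2}}\lesssim\delta^{\frac14}.
$$
By \eqref{str} and Bernstein's inequality, $\|A\|_{L^4L^\infty}\lesssim\mathfrak S$. From \eqref{lor}, the embedding $H^{1/2}\subset L^4$, and the fractional Leibniz rule we get
\begin{align*}
\|\square A\|&\lesssim\|A\|_\infty(\|\partial A\|+\|A\|_4^2)+\|\psi\|_{H^{1/2}}^2+\delta,\\
\|\fD\psi\|_{H^{1/2}}&\lesssim(\|A\|_\infty+\|\nabla A\|+\delta)\|\psi\|_{H^{1/2}} .
\end{align*}
Also $\|A(t)-A(t_0)\|_4\lesssim\|A(t)-A(t_0)\|_{H^1}\lesssim\|\partial A\|_{L^\infty L^2}$. The energy inequalities now give
$$
\mathfrak S\lesssim\delta^{\frac14}+\delta\mathfrak S+\mathfrak S^2+\mathfrak S^3 .
$$
By continuity $\mathfrak S\lesssim\delta^{1/4}$, and the gauge exists up to $t_1$. The stated bound on $[t_0,t_1]$ follows from \eqref{half}. It is uniform in $t_1$, so Lemma \ref{cont} gives $T^*>t_0+2$.
\end{proof}

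\subsection{Reduction step}
The main estimate of the paper is the following almost conservation law.

\begin{prop}\label{almost}
For $0<q\le\frac12$ there is a functional $\cM$ of $(E,B,\psi)$ at a fixed time with the following properties. Suppose that $\cQ\le q$, and evaluate $\cM$ in a good gauge on $I$.
\begin{enumerate}
\item[(i)] $|\cM|\lesssim q^{1/2}$ on $I$.
\item[(ii)] If $\cM'$ is its value for the same solution in a good gauge on $I'$, then
$$
\int_{I\cap I'}|\cM-\cM'|\,dt\lesssim q\log\tfrac1q .
$$
\item[(iii)] If $\chi$ is $1$-Lipschitz and vanishes at the endpoints of $I$, then
$$
\Big|\int_I\chi'(t)\,(\cN+\cM)\,dt\Big|\lesssim q\log\tfrac1q .
$$
\end{enumerate}
\end{prop}

\subsection{Proof of Theorems \ref{main} and \ref{growth}}
We assume Proposition \ref{almost} and choose constants $\epsilon_2\ll\epsilon_1\ll\epsilon_0\le1$. We claim that there is $c>0$ such that, if $\cE(0)\le\epsilon_2$ and $\cQ\le q\le\epsilon_2$ with $q>0$, then the solution exists and satisfies
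\begin{equation}\label{claim}
\cE+\|\psi\|_4^2\le\frac{\epsilon_0}2
\end{equation}
for $0\le t\le c/(q\log\frac1q)$.

By Proposition \ref{local}, both \eqref{claim} and $\cN\le\epsilon_1$ hold on $[0,2]$. Suppose that \eqref{claim} holds on $[0,k+1]$ for an integer $1\le k\le c/(q\log\frac1q)$. Choose good gauges on $[j-1,j+1]$ for $1\le j\le k$. Apply (iii) with $\chi=1-|t-j|$, apply (ii) on the overlaps, and apply (i) at the two ends. Summing in $j$, we obtain
$$
\int_k^{k+1}\cN\,dt\le\int_0^1\cN\,dt+Cq^{\frac12}+Ckq\log\tfrac1q\le3\epsilon_1
$$
if $c$ is small. By \eqref{EN}, $\cE(t_0)\le7\epsilon_1$ for some $t_0\in[k,k+1]$. Proposition \ref{local} at $t_0$ extends the solution and \eqref{claim} to $[0,k+2]$. This proves the claim.

Now consider any solution. For $\lambda\ge1$ the scaling
$$
(A,\psi,m)\mapsto\big(\lambda^{-1}A(\cdot/\lambda),\ \lambda^{-\frac32}\psi(\cdot/\lambda),\ m/\lambda\big)
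$$
preserves \eqref{temp}. It divides $\cE$ and $\|\psi\|_4^2$ by $\lambda^2$, and it divides $\cQ$ by at least $\lambda$. Choose $\lambda_0$ with $\cE(0)\le\epsilon_2\lambda_0^2$ and $1+\cQ\le\epsilon_2\lambda_0$. Put
$$
\lambda_k=\epsilon_2^{-k/2}\lambda_0,\qquad t_0=0,\qquad t_{k+1}=t_k+\frac c{(1+\cQ)\log\lambda_k}.
$$
If $\cE(t_k)\le\epsilon_2\lambda_k^2$, we rescale by $\lambda_k$ and use the claim with $q=(1+\cQ)/\lambda_k$. It shows that the solution exists on $[t_k,t_{k+1}]$ and satisfies there
$$
\cE+\|\psi\|_4^2\le\lambda_k^2=\epsilon_2\lambda_{k+1}^2 .
$$
By induction this holds for all $k$. Since $t_k\ge C^{-1}\log(k+1)$, the solution is global and
\begin{equation}\label{dexp}
\cE(t)+\|\psi(t)\|_4^2\le\exp(Ce^{Ct}),
\end{equation}
where $C$ depends only on upper bounds for $\cE(0)$ and $\cQ$.

Finally, take the data of Theorem \ref{main} and multiply them by $p(|x|/r)$. The corresponding solutions are global. By finite speed of propagation, the solutions with parameters $r'>r$ agree on $|x|+|t|<r$. There $\Gamma=0$ by \eqref{gauss}. Letting $r\to\infty$ we obtain a smooth solution of \eqref{ymd}. Uniqueness follows from the energy inequality for \eqref{temp} on cones. For the data of Theorem \ref{growth}, $\cE(0)$ and $\cQ$ are bounded uniformly in $r\ge1$. Hence \eqref{dexp} and Fatou's lemma give that theorem. \qed

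\medskip
It remains to prove Proposition \ref{almost}. In Sections 5 and 7 we work in a good gauge on $I$ and assume $\cQ\le q\le\frac12$.

\section{Bilinear estimates}

\subsection{Basic bounds}
Define the functions of time
$$
Z=1+\|A\|_\infty+\sum_NN^{-\frac78}\|P_N\partial A\|_\infty,\qquad Y=Z^2+\sum_NN^{-1}\|P_N\square A\|_\infty .
$$
Then
\begin{equation}\label{ZY}
\|Z\|_{L^4(I)}+\|Y\|_{L^1(I)}\lesssim1 .
\end{equation}
For $Z$ this follows from \eqref{str}. For $Y$ we use \eqref{lor}. The quadratic terms satisfy
$$
\|P_N(A\,\partial A)\|_\infty\lesssim\|A\|_\infty\|P_{\le8N}\partial A\|_\infty+N\|P_{>N}A\|_\infty\|\partial A\|\lesssim N^{\frac78}Z^2 .
$$
The cubic term and $\Gamma$ are $O(Z^3)$. Lastly $\|P_NJ\|_\infty\lesssim N^{4/5}\|\psi\|_5^2$, and $\|\psi\|_{L^4L^5}\lesssim1$ by \eqref{str}.

By \eqref{lor} we have $\|\fD\psi\|\lesssim Zq^{1/2}$. Hence
\begin{equation}\label{psiX}
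\|\psi^s\|_{X_s}\lesssim q^{\frac12},\qquad\|P_N\psi^s\|_{X_s}\lesssim\min(q^{\frac12},N^{-\frac12}).
\end{equation}
Placing one factor $A$ in $L^\infty$, or placing it in $L^4$ and using Bernstein's inequality from $L^{4/3}$, we also find
\begin{equation}\label{quad}
\|P_N[A_\mu,A_\nu]\|+q^{-\frac12}N^{-1}\|P_{\le8N}\fD\psi\|\lesssim\min(N^{-1}Z,N^{-\frac12}).
\end{equation}
Therefore the numbers $c_N=N^{-1/2}+\sum_s(\|P_N\mathsf A^s\|_{X_s}+q^{-1/2}\|P_N\psi^s\|_{X_s})$ satisfy
\begin{equation}\label{env}
\sum_Nc_N^2\lesssim1,\qquad\|P_NF\|_{L^\infty L^2}\lesssim c_N,\qquad\|P_N\psi\|_{L^\infty L^2}\lesssim q^{\frac12}c_N .
\end{equation}

\subsection{The force along a light ray}
For a unit vector $\omega$ put
$$
\partial_\omega=\omega\cdot\nabla,\qquad\partial_\perp=\omega^\perp\cdot\nabla,\qquad L=\partial_t+\partial_\omega,\qquad A_L=A_0+\omega\cdot(A_1,A_2).
$$

\begin{lem}\label{force}
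We can write $\partial_\perp A_L=L\Phi+\Psi$, where $\|\Phi\|_\infty\lesssim Z$ and $\|\Psi\|_\infty\lesssim Y$ uniformly in $\omega$.
\end{lem}

\begin{proof}
Let $e_j=\partial_tA_j-\partial_jA_0$ and $b=\curl A$. Then $\curl e=\partial_tb$, and $\nabla\cdot e=\square A_0$ by the Lorenz condition. Put $\phi=\Delta^{-1}P_{>1}\curl e$. Then $\|\phi\|_\infty\lesssim Z$ and
$$
e=\nabla^\perp\phi+P_1e+\nabla\Delta^{-1}P_{>1}\square A_0,\qquad b=\partial_t\phi+P_1b-\Delta^{-1}P_{>1}\curl\square A .
$$
Thus $\omega^\perp\cdot e+b=L\phi+O(Y)$. On the other hand $\omega^\perp\cdot e+b=LA_\perp-\partial_\perp A_L$, where $A_\perp=\omega^\perp\cdot(A_1,A_2)$. Take $\Phi=A_\perp-\phi$.
\end{proof}

\subsection{Equations for the half-waves}
Put $B^s=\frac12(B+isD^{-1}\curl E)$. We show that, after a small correction, the half-waves interact essentially only with the low frequencies of $A$.

\begin{prop}\label{para}
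Let $N\ge2$, $1\le K\le N$, and $\ba=P_{\le K}A$. Let $(u,d)$ be $(P_NB^s,1)$ or $(P_N\psi^s,q^{1/2})$. There is $w$ such that
\begin{gather}
\|w-u\|\lesssim d\min(N^{-1}Z,N^{-\frac12}),\label{wu}\\
(\partial_t+isD)w=-\ba_{[s]}w+f+f',\qquad\|f\|_{L^2L^2}\lesssim d\Big(K^{-\frac12}+\frac KN\Big).\label{weq}
\end{gather}
Here $\|f'\|_{L^2L^2}\lesssim q^{1/2}$ in the first case, and $f'=0$ in the second.
\end{prop}

\begin{proof}
We write $\equiv$ for equality up to terms obeying the bounds for $f$ or $f'$. Let $U=b=\curl A$ in the first case and $U=\psi$ in the second. We use repeatedly that $\|\ba\|_\infty\lesssim\min(Z,K^{1/2})$ and $\|\partial\ba\|_\infty\lesssim KZ$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
D^{-1}P_N(\square U+2\ba^\mu\partial_\mu U)\equiv0 .
\end{equation}
Taking the curl in \eqref{lor}, we find
\begin{align*}
\square b+2[\ba^\mu,\partial_\mu b]&=-2\curl[A^{>\mu},\partial_\mu A]+Q_{12}(A,A)+\curl J\\
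&\quad+O(|\nabla\ba||\partial A|+|A|^2|\nabla A|).
\end{align*}
We have $[A^{>\mu},\partial_\mu A_j]=-i\sum_{s'}s'A^>_{[s']}\mathsf A_j^{s'}$, so the first two terms are covered by \eqref{n1} and \eqref{n2}. The last term contributes $N^{-1}(KZ+Z^2)$ in $L^2_x$. In $\curl J$ we commute $\pi_g$ with $D^{-1}P_N\nabla$. By \eqref{current} and \eqref{comm} this costs $N^{-1}Z\|\psi\|_4^2$. What is left is $O(q^{1/2})$ in $L^2L^2$, by \eqref{n4} and \eqref{psiX}.

For the spinor let $\fD'=\partial_t-\alpha^j\partial_j=2\partial_t-\fD$. Then $\fD'\fD=\square$, $\fD'\alpha^j=\alpha^j\fD-2\partial_j$, and $\fD'\beta=\beta\fD$. Hence
$$
\square\psi+2\ba^\mu\partial_\mu\psi=-2A^{>\mu}\partial_\mu\psi+\fD(A_0\psi)-\alpha^j\fD(A_j\psi)-im\beta\fD\psi .
$$
Here
$$
A^{>\mu}\partial_\mu\psi=-i\sum_{s'}s'A^>_{[s']}D\psi^{s'}+A_0^>\fD\psi,\qquad\fD(A_\nu\psi)=(\fD A_\nu)\psi+A_\nu\fD\psi .
$$
The terms containing $\fD\psi$ contribute $N^{-1}Z^2q^{1/2}$ in $L^2_x$. The others are covered by \eqref{n1} and \eqref{n3}. This proves \eqref{step1}.

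\emph{Step 2.} Let $v_s=\frac12P_N(U+isD^{-1}\partial_tU)$. In the two cases, $v_s-u$ equals
$$
-\tfrac12P_N\big([A_1,A_2]+isD^{-1}\curl[A_0,A]\big)\qquad\text{and}\qquad\tfrac{is}2D^{-1}P_N\fD\psi ,
$$
respectively. So $v_s-u$ obeys the bound in \eqref{wu}, by \eqref{quad}. Since $\|P_{\le8N}\partial U\|\lesssim Nd$, \eqref{comm} gives
$$
D^{-1}P_N(\ba^\mu\partial_\mu U)\equiv\ba^\mu\partial_\mu D^{-1}P_NU=-i\sum_{s'}s'\ba_{[s']}v_{s'} .
$$
Together with \eqref{step1} this yields
\begin{equation}\label{step2}
(\partial_t+isD)v_s=\frac{is}2D^{-1}P_N\square U\equiv-\ba_{[s]}v_s+\ba_{[-s]}v_{-s}.
\end{equation}
In particular $\|v_s\|_{X_s}\lesssim d$ for both signs.

\emph{Step 3.} To remove the last term of \eqref{step2}, put $z=\frac{is}2\ba_{[-s]}D^{-1}v_{-s}$ and $w=v_s+z$. Then $\|z\|\lesssim dN^{-1}\min(Z,K^{1/2})$. This gives \eqref{wu} and $\ba_{[s]}z\equiv0$. Moreover
$$
(\partial_t+isD)z=-\ba_{[-s]}v_{-s}+\frac{is}2\Big((\partial_t\ba)_{[-s]}+is[D,\ba_{[-s]}]+\ba_{[-s]}(\partial_t-isD)\Big)D^{-1}v_{-s}.
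$$
By Calder\'on's estimate $\|[D,h]v\|\lesssim\|\nabla h\|_\infty\|v\|$, the second term on the right is $O(dK/N)$ in $L^2L^2$. Adding this identity to \eqref{step2} proves \eqref{weq}.
\end{proof}

\section{Trilinear estimates}

The estimates of this section hold at a fixed time. Let $w=(w_1,w_2,w_3)$, where $w_1$ is $n\times n$ matrix-valued and $w_2,w_3$ are spinors. For a $2\times2$ matrix-valued symbol $\mm(\xi_1,\xi_2,\xi_3)$ put
$$
\Lambda_\mm(w)=\frac1{(2\pi)^4}\int_{\xi_1+\xi_2+\xi_3=0}\widehat w_3(\xi_3)^t\,\mm\,\widehat w_1(\xi_1)\widehat w_2(\xi_2)\,d\xi_1d\xi_2 .
$$
If $\mm=\int k(y)e^{i\sum y_l\cdot\xi_l}dy$, then
\begin{equation}\label{kernel}
\Lambda_\mm(w)=\iint w_3(x+y_3)^t\,k(y)\,w_1(x+y_1)w_2(x+y_2)\,dx\,dy .
\end{equation}
Let $g\in SU(n)$ act by $gw=(gw_1g^{-1},gw_2,\overline gw_3)$. The corresponding action of $h\in\mathfrak{su}(n)$ on the $l$-th entry is denoted by $hw_l$. We write $w|_lv$ for the triple $w$ with $w_l$ replaced by $v$, and we set
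$$
\delta_\mm(h;w)=\sum_{l=1}^3\Lambda_\mm(w|_l\,hw_l).
$$
The integrand of \eqref{kernel} is invariant under constant $g$. In particular $\delta_\mm(h;w)=0$ for constant $h$.

\subsection{Angular localization}
Fix signs $s_l$ and dyadic numbers $N_l\ge2$. Put
$$
N=\min_lN_l,\qquad\tau_l=s_l|\xi_l|,\qquad\omega_l=\xi_l/\tau_l .
$$
Let $0<\theta\le4$ and $|\omega|=1$. We say that a symbol has \emph{type} $(M,\theta,\omega)$ if it is supported where $|\xi_l|\sim N_l$ and $|\omega_l-\omega|\lesssim\theta$ for all $l$, and if it remains $O(M)$ after any fixed number of applications of the operators $N_l\,\omega\cdot\nabla_{\xi_l}$ and $N_l\theta\,\omega^\perp\cdot\nabla_{\xi_l}$. Its kernel then satisfies
\begin{equation}\label{kbound}
\int|k(y)|\Big(1+\sum_lN_l|y_l\cdot\omega|+\sum_lN_l\theta|y_l\cdot\omega^\perp|\Big)dy\lesssim M .
\end{equation}
We use the same terminology for symbols of one variable $\xi_l$. On the region just described, $\tau_l/N_l$ and $(\omega_l-\omega)/\theta$ obey these derivative bounds with $M=1$.

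Let $\omega$ run over a maximal $\theta$-separated subset of the circle, and let $\mm_\omega$ have type $(M,\theta,\omega)$. Choose multipliers $S_l=S_{l,\omega}$ of type $(1,\theta,\omega)$ in $\xi_l$ whose symbols equal $1$ on the support of $\mm_\omega$. Put
$$
[h]_\omega=N^{-1}\|\partial_\omega h\|_\infty+(N\theta)^{-1}\|\partial_\perp h\|_\infty .
$$

\begin{lem}\label{tri}
Let $M'=MN\theta^{1/2}$. For functions $v_\omega$, $\mathfrak{su}(n)$-valued functions $h_\omega$, and an $SU(n)$-valued function $g$, we have
\begin{align}
\sum_\omega|\Lambda_{\mm_\omega}(w|_lv_\omega)|&\lesssim M'\sup_\omega\|S_{l,\omega}v_\omega\|\prod_{k\ne l}\|w_k\|,\label{t1}\\
\sum_\omega|\delta_{\mm_\omega}(h_\omega;w)|&\lesssim M'\sup_\omega\,[h_\omega]_\omega\prod_l\|w_l\|,\label{t2}\\
\sum_\omega|\Lambda_{\mm_\omega}(gw)-\Lambda_{\mm_\omega}(w)|&\lesssim M'(N\theta)^{-1}\|\nabla g\|_\infty\prod_l\|w_l\| .\label{t3}
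\end{align}
\end{lem}

\begin{proof}
Insert the multipliers $S_l$ in \eqref{kernel}. Place the factor of lowest frequency in $L^\infty$, which costs $N\theta^{1/2}$ by Bernstein's inequality. This gives
\begin{equation}\label{single}
|\Lambda_{\mm_\omega}(w)|\lesssim M'\prod_l\|S_lw_l\| .
\end{equation}
Since $\sum_\omega\|S_{l,\omega}v\|^2\lesssim\|v\|^2$, two localized factors suffice for the summation in $\omega$. This proves \eqref{t1}.

For \eqref{t2}, insert the $S_l$ again and write $S_l(hw_l)=hS_lw_l+[S_l,h]w_l$. By \eqref{comm} and \eqref{kbound}, $\|[S_l,h]w_l\|\lesssim[h]_\omega\|w_l\|$, so the commutators are handled by \eqref{t1}. The other terms add up to $\delta_{\mm_\omega}(h;S_1w_1,S_2w_2,S_3w_3)$. In its representation \eqref{kernel}, invariance allows us to replace each $h(x+y_l)$ by $h(x+y_l)-h(x)$. By \eqref{kbound} it is $O(M'[h]_\omega\prod_l\|S_lw_l\|)$, and we sum in $\omega$ as before.

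For \eqref{t3}, replace $S_l(gw_l)$ by $gS_lw_l$ one entry at a time. Each error contains a commutator of size $(N\theta)^{-1}\|\nabla g\|_\infty\|w_l\|$ and two factors whose norms are square summable in $\omega$. It is therefore controlled by \eqref{single}. Then replace $g(x+y_l)$ by $g(x)$ in \eqref{kernel}, estimate the difference by \eqref{kbound}, and use invariance.
\end{proof}

\subsection{The resonance function}
Assume that the two largest $N_l$ are comparable. Define
$$
\Omega=\tau_1+\tau_2+\tau_3,\qquad\Theta^2=\sum_{k<l}|\omega_k-\omega_l|^2,\qquad\Sigma=\sum_{k<l}\frac{2\tau_k+2\tau_l-\Omega}{\tau_k\tau_l}.
$$
Each term of $\Sigma$ is $O(N^{-1})$. If $\xi_1+\xi_2+\xi_3=0$, then
$$
\Omega\,(2\tau_k+2\tau_l-\Omega)=(\tau_k+\tau_l)^2-|\xi_k+\xi_l|^2=\tau_k\tau_l|\omega_k-\omega_l|^2,
$$
and hence $\Omega\Sigma=\Theta^2$.

The following symbol will arise in the derivative of $\cN$:
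\begin{equation}\label{nsym}
\nn=i\,\frac{\tau_2-\tau_3}{\langle\xi_2\rangle+\langle\xi_3\rangle}\,\Pi(\omega_3)(\alpha\cdot\omega_1^\perp)\Pi(\omega_2)\prod_l\widetilde p(|\xi_l|/N_l),
\end{equation}
where $\widetilde p\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. Let $\theta_*\le1$ be a dyadic number comparable to $N^{-2/3}$. Since $\Theta\le4$, we can write $\nn=\sum_{\theta_*\le\theta\le4}\nn_\theta$, where $\theta$ is dyadic and
$$
\nn_{\theta_*}=p(\Theta/\theta_*)\nn,\qquad\nn_\theta=\big(p(\Theta/\theta)-p(2\Theta/\theta)\big)\nn\quad(\theta>\theta_*).
$$
For $\theta>\theta_*$ put $\mm_\theta=-i\Sigma\Theta^{-2}\nn_\theta$. Then
\begin{equation}\label{homol}
i\Omega\,\mm_\theta=\nn_\theta\qquad\text{when }\xi_1+\xi_2+\xi_3=0 .
\end{equation}
A partition of unity in $\omega_1$ at scale $\theta$ gives $\nn_\theta=\sum_\omega\nn_{\theta,\omega}$ and $\mm_\theta=\sum_\omega\mm_{\theta,\omega}$, and \eqref{homol} holds for each $\omega$.

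By \eqref{proj}, the matrix factor in \eqref{nsym} is a polynomial in the vectors $\omega_l-\omega$ without constant term. So $\nn_{\theta,\omega}$ has type $(\theta,\theta,\omega)$, and $\mm_{\theta,\omega}$ has type $((N\theta)^{-1},\theta,\omega)$. Thus Lemma \ref{tri} applies with
\begin{equation}\label{sizes}
M'=N\theta^{\frac32}\quad\text{for }\nn_\theta,\qquad M'=\theta^{-\frac12}\quad\text{for }\mm_\theta .
\end{equation}
The gain which lets us sum in $\theta$ will be a power of
\begin{equation}\label{gamma}
\gamma=\theta+(N\theta^{\frac32})^{-1}.
\end{equation}
Indeed, $\sum_{\theta_*\le\theta\le4}\gamma^{1/8}\lesssim1$.

\section{Estimates of $\cN$}

We now prove Proposition \ref{almost}. Put $\ell=\log\frac1q$. Call $\bN=(N_1,N_2,N_3)$ \emph{admissible} if $N_{\max}\le8N_{\rm med}$ and $N_{\max}\le q^{-10}$. There are $O(\ell^2)$ admissible triples. With $C_\bN=\sum_{k<l}c_{N_k}c_{N_l}$ we have
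\begin{equation}\label{sum}
\sum_{\bN\ \rm admissible}C_\bN\lesssim\ell .
\end{equation}
Indeed, if $N_k\sim N_l$ there are $O(\ell)$ choices for the third frequency, and we use $\sum c_N^2\lesssim1$. Otherwise there are $O(1)$ choices, and we use $(\sum_{N\le q^{-10}}c_N)^2\lesssim\ell$.

For admissible $\bN$ with $N=\min N_l\ge2$ and signs $\mathbf s=(s_1,s_2,s_3)$, let
$$
u=\big(P_{N_1}B^{s_1},\ P_{N_2}\psi^{s_2},\ \overline{P_{N_3}\psi^{-s_3}}\big),\qquad(d_1,d_2,d_3)=(1,q^{\frac12},q^{\frac12}).
$$
By \eqref{env}, $\|u_l\|\lesssim d_lc_{N_l}$. Summing over these $\bN$ and $\mathbf s$, we define
\begin{equation}\label{Mdef}
\cM=\sum_{\bN,\mathbf s}\ \sum_{\theta_*<\theta\le4}\Lambda_{\mm_\theta}(u).
\end{equation}

\subsection{Proof of (i) and (ii)}
We have
\begin{equation}\label{twothirds}
\sum_{\theta>\theta_*}\theta^{-\frac12}\min(q,N^{-1})\lesssim N^{\frac13}\min(q,N^{-1})\le q^{\frac23}.
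\end{equation}
So \eqref{t1}, \eqref{sizes}, and \eqref{psiX} give $|\cM|\lesssim q^{2/3}\ell^2\lesssim q^{1/2}$. This is (i).

For (ii), let $c_N$ and $Z$ denote the sums of these quantities for the two gauges. The transition function $g$ satisfies $\|\nabla g\|_\infty\lesssim Z$. Let $u'$ be the triple in the second gauge. By \eqref{comm}, $\|u_l'-gu_l\|\lesssim N^{-1}Zd_l$. Then \eqref{t1} and \eqref{t3} give
$$
|\Lambda_{\mm_\theta}(u')-\Lambda_{\mm_\theta}(u)|\lesssim\theta^{-\frac12}(N\theta)^{-1}ZqC_\bN\le\gamma ZqC_\bN .
$$
We sum in $\theta$, use \eqref{sum}, and integrate in time.

\subsection{The derivative of $\cN$}

\begin{lem}\label{deriv}
We have
$$
\Big\|\frac{d\cN}{dt}-\sum_{\bN,\mathbf s}\ \sum_{\theta_*<\theta\le4}\Lambda_{\nn_\theta}(u)\Big\|_{L^1(I)}\lesssim q\ell .
$$
\end{lem}

\begin{proof}
Let $V=-i\alpha^jE_j$ and $\cR=(H-i\langle r\rangle)^{-1}$. We use the formula
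$$
\langle x\rangle=\frac2\pi\int_0^\infty\Big(1-\frac{r^2}{\langle r\rangle^2+x^2}\Big)dr .
$$
Differentiating in the temporal gauge, where $\partial_tH=V$, we get
\begin{align*}
\frac{d\cN}{dt}&=\frac2\pi\int_0^\infty r^2\big\langle(\langle r\rangle^2+H^2)^{-1}(HV+VH)(\langle r\rangle^2+H^2)^{-1}\psi,\psi\big\rangle_{L^2}dr\\
&=\frac2\pi\int_0^\infty\frac{r^2}{\langle r\rangle}\,{\rm Im}\,\langle V\cR\psi,\cR^*\psi\rangle_{L^2}\,dr .
\end{align*}
The first integrand is $O(\langle r\rangle^{-2}\|E\|_\infty\|H\psi\|\|\psi\|)$, which justifies the differentiation. The formula is gauge invariant, so we may use it in the good gauge.

We first replace $H$ by $H_0=-i\alpha^j\partial_j$. Its resolvent $\cR_0$ satisfies $\|\cR_0f\|\le\langle r\rangle^{-1}\|f\|$ and $\|\nabla\cR_0f\|\le\|f\|$. Also
$$
\|P_NE\|_\infty\lesssim N^{\frac78}Z+N^{\frac12}\|A\|_\infty\|A\|_4\lesssim N^{\frac78}Z .
$$
Estimating the product of the two spinors, or its gradient, in $L^1$, we obtain
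\begin{align*}
|\langle V\cR_0f_1,\cR_0^*f_2\rangle_{L^2}|&\lesssim Z\sum_NN^{\frac78}\min\big(\langle r\rangle^{-2},N^{-1}\langle r\rangle^{-1}\big)\|f_1\|\|f_2\|\\
&\lesssim Z\langle r\rangle^{-\frac98}\|f_1\|\|f_2\| .
\end{align*}
Now $\cR\psi=\cR_0(\psi-(H-H_0)\cR\psi)$ and $\|(H-H_0)\cR\psi\|\lesssim Z\langle r\rangle^{-1}q^{1/2}$. The same holds for the adjoints. So the replacement changes the integrand by $O(Z^3q\langle r\rangle^{-9/8})$, which is acceptable by \eqref{ZY}.

Since $\frac2\pi\int_0^\infty\frac{r^2\,dr}{(r^2+x^2)(r^2+y^2)}=\frac1{x+y}$ for $x,y>0$, the expression with $H_0$ equals
$$
\Lambda_{\mathbf t^j}(E_j,\psi,\overline\psi),\qquad\mathbf t^j=-i\,\frac{\alpha^j(\alpha\cdot\xi_2)-(\alpha\cdot\xi_3)\alpha^j}{\langle\xi_2\rangle+\langle\xi_3\rangle}.
$$
We decompose the three entries dyadically. Only triples with $N_{\max}\le8N_{\rm med}$ contribute. The localized symbols have kernels bounded in $L^1$, so H\"older's inequality applies to each piece.

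Suppose that $N_{\max}>q^{-10}$. Place $E$ in $L^2$ and both spinors in $L^4$. By \eqref{str} and \eqref{psiX}, the piece is $O((N_2N_3)^{-1/8})$ in $L^1(I)$. Since $\max(N_2,N_3)\sim N_{\max}$, these pieces sum to $O(q^{5/4}\ell)$.

An admissible piece with $N=1$ is $O(qC_\bN)$ by Bernstein's inequality.

In the remaining pieces we split $E$ into its curl-free and divergence-free parts. From $\nabla\cdot E=\square A_0+\partial_j[A_0,A_j]$ we get $\|P_{N_1}E^{\rm cf}\|_\infty\lesssim Y$. So $E^{\rm cf}$ contributes $O(YqC_\bN)$. Next,
$$
\widehat{E^{\rm df}}(\xi_1)=-\sum_{s_1}\omega_1^\perp\widehat{B^{s_1}}(\xi_1),\qquad\widehat u_2=\Pi(\omega_2)\widehat u_2,\qquad\widehat u_3^{\,t}=\widehat u_3^{\,t}\,\Pi(\omega_3).
$$
Hence $E^{\rm df}$ contributes exactly $\sum_{\mathbf s}\Lambda_\nn(u)$. Finally $N\theta_*^{3/2}\sim1$, so $|\Lambda_{\nn_{\theta_*}}(u)|\lesssim qC_\bN$ by \eqref{t1} and \eqref{sizes}. We conclude by \eqref{sum} and \eqref{ZY}.
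\end{proof}

\subsection{Proof of (iii)}
Fix $\bN$, $\mathbf s$, and $\theta>\theta_*$. We shall prove
\begin{equation}\label{goal}
\Big|\int_I\chi\Lambda_{\nn_\theta}(u)-\chi'\Lambda_{\mm_\theta}(u)\,dt\Big|\lesssim\gamma^{\frac18}qC_\bN+\theta^{-\frac12}q^{\frac12}\min(q,N^{-1}).
\end{equation}
By \eqref{gamma}, \eqref{sum}, and \eqref{twothirds}, the right side sums to $O(q\ell+q^{7/6}\ell^2)=O(q\ell)$. So \eqref{goal} and Lemma \ref{deriv} imply (iii).

Let $\theta_0$ be a small absolute constant. If $\theta\ge\theta_0$, take $K=1$. If $\theta<\theta_0$, take a dyadic number
$$
K\sim\theta^{-1}\gamma^{-\frac14},
$$
and put $\theta'=\theta+K/N$. In the latter case \eqref{gamma} gives
\begin{equation}\label{K}
\theta^{-\frac12}K^{-\frac12}\lesssim\gamma^{\frac18},\quad\theta^{-\frac12}\frac KN\lesssim\gamma^{\frac34},\quad\theta^{-\frac12}\theta'\lesssim\gamma^{\frac12},\quad\theta^{\frac32}K\lesssim\gamma^{\frac14}.
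\end{equation}
In particular $1\le K\ll N$ and $\theta'\ll1$.

Apply Proposition \ref{para} to the three entries of $u$, with this same $K$. For the third entry we apply it to $P_{N_3}\psi^{-s_3}$ and conjugate, using $\overline{R_jv}=-R_j\overline v$. We obtain a triple $w$ with
\begin{equation}\label{wdot}
\dot w_l:=(\partial_t+is_lD)w_l=-\ba_{[s_l]}w_l+f_l+f_l',
\end{equation}
where $\ba$ acts as in Section 6, $f_2'=f_3'=0$, and
\begin{equation}\label{wb}
\|w_l\|\lesssim d_lc_{N_l},\qquad\|\dot w_l\|_{L^2L^2}\lesssim d_l,\qquad\|w_2\|\|w_3\|\lesssim\min(q,N^{-1}).
\end{equation}
By \eqref{wu}, \eqref{t1}, and \eqref{sizes}, replacing $u$ by $w$ in \eqref{goal} costs
$$
(N\theta^{\frac32}+\theta^{-\frac12})N^{-1}qC_\bN\lesssim\gamma qC_\bN .
$$
By \eqref{homol} we have $\frac d{dt}\Lambda_{\mm_\theta}(w)=-\Lambda_{\nn_\theta}(w)+\sum_l\Lambda_{\mm_\theta}(w|_l\dot w_l)$. It therefore remains to estimate
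\begin{equation}\label{quartic}
\sum_l\int_I\chi\,\Lambda_{\mm_\theta}(w|_l\dot w_l)\,dt .
\end{equation}
If $\theta\ge\theta_0$, then $\gamma\sim1$, and \eqref{quartic} is $O(qC_\bN)$ by \eqref{t1} and \eqref{wb}. From now on $\theta<\theta_0$.

\subsubsection{The high frequencies of $A$ and the current}
By \eqref{t1}, \eqref{weq}, and \eqref{K}, the terms $f_l$ contribute
$$
\theta^{-\frac12}\big(K^{-\frac12}+K/N\big)qC_\bN\lesssim\gamma^{\frac18}qC_\bN .
$$
By \eqref{wb}, the term $f_1'$ contributes the second term on the right of \eqref{goal}.

\subsubsection{Freezing the direction}
Let $\widetilde S_l$ have type $(1,\theta',\omega)$, with symbol equal to $1$ within distance $2K$ of the support of the symbol of $S_l$. Then $S_l(hv)=S_l(h\widetilde S_lv)$ whenever $\widehat h$ is supported in $|\xi|\le2K$. Let $\ba_L=P_{\le K}A_L$. Since $\ba_{[s_l]}-\ba_L=(\ba_1,\ba_2)\cdot(s_lR-\omega)$, we get
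$$
\|S_l(\ba_{[s_l]}w_l-\ba_Lw_l)\|\lesssim\theta'Z\|w_l\| .
$$
By \eqref{t1} and \eqref{K}, this difference contributes $O(\gamma^{1/2}qC_\bN)$. Up to sign, we are left with
\begin{equation}\label{last}
\sum_\omega\int_I\chi\,\delta_{\mm_{\theta,\omega}}(\ba_L;w)\,dt .
\end{equation}

\subsubsection{Integration along light rays}
Fix $\omega$ and put $\xi_\perp=\omega^\perp\cdot\xi$. Let $P^\perp$ and $T$ have symbols $p(\xi_\perp)$ and $(1-p(\xi_\perp))/(i\xi_\perp)$. Both symbols belong to $H^1(\R)$. So both operators are convolutions in the direction $\omega^\perp$ with real integrable kernels. Hence $P^\perp$, $\partial_\perp P^\perp$, $T$, and $\partial_\perp T=1-P^\perp$ are bounded on $L^\infty$. By Lemma \ref{force},
$$
\ba_L=Lh+h',\qquad h=TP_{\le K}\Phi,\qquad h'=P^\perp\ba_L+TP_{\le K}\Psi,
$$
and
\begin{equation}\label{hb}
\|\partial_\perp h\|_\infty+K^{-1}\|\partial_\omega h\|_\infty\lesssim Z,\qquad\|\partial_\perp h'\|_\infty+K^{-1}\|\partial_\omega h'\|_\infty\lesssim Y .
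\end{equation}
As $\theta^{-1}\lesssim K$, it follows that $[h]_\omega\lesssim ZK/N$ and $[h']_\omega\lesssim YK/N$. By \eqref{t2}, \eqref{K}, and \eqref{ZY}, the contribution of $h'$ to \eqref{last} is $O(\gamma^{3/4}qC_\bN)$.

To treat $Lh$, abbreviate $\mm=\mm_{\theta,\omega}$ and $\nn=\nn_{\theta,\omega}$. Translation invariance gives
$$
\frac d{dt}\delta_\mm(h;w)=\delta_\mm(Lh;w)+\sum_l\delta_\mm(h;w|_lLw_l).
$$
We have $Lw_l=\dot w_l-i\sigma_lw_l$, where $\sigma_l$ is the multiplier with symbol $s_l|\xi|-\omega\cdot\xi$. Moreover $\sum_l\sigma_l(\xi_l)=\Omega$ when $\sum_l\xi_l=0$. Using \eqref{homol}, we arrive at
\begin{equation}\label{ibp}
\begin{aligned}
\delta_\mm(Lh;w)&=\frac d{dt}\delta_\mm(h;w)-\sum_l\delta_\mm(h;w|_l\dot w_l)\\
&\quad+\delta_\nn(h;w)+i\sum_l\Lambda_\mm\big(w|_l\,[h,\sigma_l]w_l\big).
\end{aligned}
\end{equation}
We multiply by $\chi$, sum in $\omega$, and integrate over $I$.

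In the first term we move the derivative onto $\chi$. Note that $\dot w_l$ does not depend on $\omega$. By \eqref{t2} and \eqref{wb}, the first two terms contribute
$$
\theta^{-\frac12}\frac KN\,\|Z\|_{L^2(I)}\,qC_\bN\lesssim\gamma^{\frac34}qC_\bN .
$$
By \eqref{t2}, \eqref{sizes}, and \eqref{K}, the third term contributes
$$
N\theta^{\frac32}\,\frac KN\,qC_\bN\lesssim\gamma^{\frac14}qC_\bN .
$$

For the fourth term, let $\Upsilon$ be the product of $\widetilde S_l$ and the multiplier with symbol $s_l\xi_\perp/(|\xi|+s_l\omega\cdot\xi)$. Since $\theta'\ll1$, it has type $(\theta',\theta',\omega)$, and $\sigma_l\widetilde S_l=-i\partial_\perp\Upsilon$. Therefore
$$
S_l[h,\sigma_l]w_l=iS_l\big((\partial_\perp h)\Upsilon w_l\big)-iS_l\partial_\perp[h,\Upsilon]w_l .
$$
The operator $S_l\partial_\perp$ has norm $O(N_l\theta)$ on $L^2$. By \eqref{comm}, \eqref{kbound}, and \eqref{hb}, the operator $[h,\Upsilon]$ has norm $O(N_l^{-1}(\theta'K+1)Z)$. Since $\theta K\sim\gamma^{-1/4}$, we obtain
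$$
\|S_l[h,\sigma_l]w_l\|\lesssim(\theta'+\theta\theta'K+\theta)Z\|w_l\|\lesssim\theta^{\frac12}\gamma^{\frac14}Z\|w_l\| .
$$
By \eqref{t1}, the fourth term contributes $O(\gamma^{1/4}qC_\bN)$. This proves \eqref{goal} and completes the proof of Proposition \ref{almost}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{cont}}
Suppose that $T^*<\infty$ and that $\|F\|+\|\psi\|_4$ is bounded. In this proof constants may depend on the solution. Kato's inequality $|\nabla|u||\le|\cD u|$, with $\cD=(\cD_1,\cD_2)$, and the Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
\|u\|_4^2\lesssim\|u\|\|\cD u\|,\qquad\|u\|_\infty^2\lesssim\|u\|_4\|\cD u\|_4 .
\end{equation}
Put $x=\|\cD\psi\|$, $y=\|\cD(E,B)\|$, and $z=\|\cD^2\psi\|$. Then $\|F\|_4\lesssim y^{1/2}$, $\|\cD\psi\|_4\lesssim(xz)^{1/2}$, and $\|\psi\|_\infty\lesssim(xz)^{1/4}$. We commute covariant derivatives with \eqref{temp}, using $[\cD_\mu,\cD_\nu]=F_{\mu\nu}$. The $L^2$ energy inequality gives
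\begin{align*}
x'&\lesssim\|F\|_4\|\psi\|_4\lesssim y^{\frac12},\\
y'&\lesssim\|F\|_4^2+\|\psi\|_4\|\cD\psi\|_4\lesssim y+(xz)^{\frac12},\\
z'&\lesssim\|\cD F\|\|\psi\|_\infty+\|F\|_4\|\cD\psi\|_4\lesssim y(xz)^{\frac14}+(xyz)^{\frac12}.
\end{align*}
Hence $W=1+x^6+y^3+z^2$ satisfies $W'\lesssim W$ and is bounded. Next,
$$
\frac d{dt}\|\cD^2(E,B)\|\lesssim\|F\|_4\|\cD F\|_4+\|\psi\|_\infty z+\|\cD\psi\|_4^2\lesssim1+\|\cD^2(E,B)\|^{\frac12}.
$$
By \eqref{GN}, $F$ and $\psi$ are bounded. So is $A$, since $\partial_tA_j=E_j$. This contradicts $T^*<\infty$. \qed

\subsection{Proof of Lemma \ref{gauge}}
We glue Uhlenbeck's local gauges at the scale of the curvature. For global controlled gauges in other settings, see \cite{pr}. We use the following two facts.

\smallskip
\noindent(U) \emph{There is $\epsilon_*>0$ such that every smooth $a$ on the closed unit disc with $\|B\|_{L^2}\le\epsilon_*$ admits a smooth $SU(n)$-valued $g$ with $\|a^g\|_{H^1}\lesssim1$.}

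Indeed, Uhlenbeck's theorem \cite{uh} (see also \cite{we}) gives $g\in H^2$ with $\|a^g\|_{H^1}\lesssim\|B\|_{L^2}$. Since $H^2\subset C^0$, we can approximate $g$ in $H^2$ by smooth $SU(n)$-valued maps.

\smallskip
\noindent(E) \emph{Let $O$ be an open subset of $S=(0,3)^2$, and let $O^\delta$ consist of its points at distance at least $\delta$ from $\R^2\setminus O$. If $k:O\to SU(n)$ is smooth and $\|k\|_{H^2(O)}\le M$, there is a smooth $\widetilde k:S\to SU(n)$ with $\widetilde k=k$ on $O^\delta$ and $\|\widetilde k\|_{H^2(S)}\le C(M,\delta)$.}

To prove (E), fix a grid on $\overline S$ of mesh at most $\delta/10$. Let $\Sigma_1$ be the union of the closed cells meeting $O^\delta$, and let $\Sigma_2\subset O$ be the union of those meeting $\Sigma_1$. There are finitely many possibilities for these sets, so we may regard them as fixed. By Sobolev embedding, the maps $k$ in question form a precompact subset of $C(\Sigma_2;SU(n))$.

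Since $SU(n)$ is connected and simply connected, every continuous map $\Sigma_2\to SU(n)$ extends to $\overline S$: first over the vertices, then the edges, and then the cells. The extension can be approximated uniformly by smooth maps. Thus there are finitely many smooth maps $h:\overline S\to SU(n)$, depending only on $M$ and $\delta$, such that each $k$ satisfies $|kh^{-1}-I|<\frac1{10}$ on $\Sigma_2$ for one of them. Take $\widetilde k=\exp(\kappa\log(kh^{-1}))h$, where $\kappa$ is a fixed cutoff equal to $1$ on $\Sigma_1$ and supported in the interior of $\Sigma_2$. This proves (E).

\smallskip
If $B=0$, then $a^g=0$ for some $g$ which is constant near infinity, and we normalize this constant to be $I$. So we assume $B\ne0$.

\emph{Step 1: a tiling.} For a dyadic square $Q$ of side $r_Q$, let $cQ$ be the open concentric square of side $cr_Q$, and let $\widehat Q$ be the parent of $Q$. Call $Q$ \emph{small} if $3r_Q\|B\|_{L^2(9Q)}\le\epsilon_*$. All squares below a fixed size are small, and in every chain of ancestors only finitely many squares are small. Hence the maximal small squares form a tiling $\mathcal W$ of $\R^2$, with sides bounded below.

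Suppose that $Q,Q'\in\mathcal W$ and $3Q\cap3Q'\ne\emptyset$. If $r_{Q'}\le r_Q/8$, then $9\widehat{Q'}\subset9Q$, so $\widehat{Q'}$ is small, a contradiction. Thus $r_Q\sim r_{Q'}$. In particular each $3Q$ meets only $O(1)$ of the others.

We claim that
\begin{equation}\label{count}
\sum_{Q\in\mathcal W}r_Q^{-2}\lesssim\|B\|^2 .
\end{equation}
By maximality $r_Q^{-2}\lesssim\|B\|_{L^2(9\widehat Q)}^2$. In particular $9\widehat Q$ meets the support of $B$, so $\mathcal W$ contains finitely many squares of each size. Go through $\mathcal W$ in order of increasing size, and select $Q$ if $9\widehat Q$ is disjoint from $9\widehat{Q'}$ for all $Q'$ selected before. For every $Q$ there is then a selected $Q'$ with $r_{Q'}\le r_Q$ and $9\widehat Q\cap9\widehat{Q'}\ne\emptyset$. A given $Q'$ serves $O(1)$ squares of each size. So the sum in \eqref{count} is bounded by a constant times the sum over the selected squares. By disjointness the latter is $O(\|B\|^2)$.

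\emph{Step 2: gluing.} Let $\mathcal W_0$ consist of the $Q\in\mathcal W$ for which $a=0$ on $3Q$. Only finitely many squares remain. Divide them into classes $\mathcal W_1,\dots,\mathcal W_\nu$, with $\nu$ an absolute constant, so that the squares $3Q$ are disjoint within each class. For an open set $O$ put
$$
\|a\|_{Q,O}=r_Q\|\nabla a\|_{L^2(3Q\cap O)}+r_Q^{\frac12}\|a\|_{L^4(3Q\cap O)} .
$$
Applying (U) on the disc of radius $3r_Q$ about the center of $Q$, we find a smooth $g_Q$ on $3Q$ with $\|a^{g_Q}\|_{Q,\R^2}\lesssim1$.

Let $b_j=3-j/\nu$, and let $O_j$ be the union of the squares $b_jQ$ over $Q\in\mathcal W_0\cup\dots\cup\mathcal W_j$. We construct smooth maps $g_j:O_j\to SU(n)$ such that
\begin{equation}\label{ind}
\|a^{g_j}\|_{Q,O_j}\le C_j\qquad\text{for all }Q\in\mathcal W,
\end{equation}
with $C_j$ independent of $a$. Start with $g_0=I$. Given $g_{j-1}$, let $O'$ be the union of the squares $b_jQ'$ over the classes of index less than $j$. For $Q\in\mathcal W_j$, the map $k=g_{j-1}g_Q^{-1}$ on $3Q\cap O_{j-1}$ satisfies
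$$
\nabla k=k\,a^{g_Q}-a^{g_{j-1}}k .
$$
So $k$ is bounded in $H^2$ after $Q$ is rescaled to unit size. Since neighboring squares have comparable sizes, $b_jQ\cap O'$ lies at distance $\gtrsim r_Q$ from the complement of $3Q\cap O_{j-1}$. Let $\widetilde k$ be given by (E). Put $g_j=\widetilde kg_Q$ on $b_jQ$ for $Q\in\mathcal W_j$, and $g_j=g_{j-1}$ on $O'$. These definitions agree on overlaps, and \eqref{ind} holds.

Finally $O_\nu=\R^2$, and $g=g_\nu$ equals $I$ outside finitely many squares. By \eqref{ind} and \eqref{count},
$$
\|\nabla a^g\|^2+\|a^g\|_4^4\lesssim\sum_{Q\in\mathcal W}r_Q^{-2}\lesssim\|B\|^2 .
$$
This proves Lemma \ref{gauge}. \qed

\end{document}
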